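\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,mathtools}
\usepackage[margin=1.04in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathcal P}
\newcommand{\D}{\mathcal D}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bav}[1]{\big\langle #1\big\rangle}
\newcommand{\norm}[2]{\lVert #1\rVert_{#2(\cdot)}}
\newcommand{\lo}{\underline p}
\newcommand{\up}{\overline p}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Superposition and extension of exponents]{Superposition and extension of exponents for the maximal operator on variable Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

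\begin{abstract}
We study the class $\PP$ of variable exponents, bounded away from $1$ and $\infty$, that make the Hardy--Littlewood maximal operator $M$ bounded on $L^{p(\cdot)}(\R^n)$. We find all functions of finitely many variables that preserve $\PP$: they are the maps that do not increase the Funk distance. We then solve the extension problem for $\PP$ by characterizing its restrictions to an arbitrary measurable set. The analogue of Wolff's extension theorem for weights turns out to be false. Finally, we show that boundedness of $M$ on a bounded domain always permits an extension exactly when the domain satisfies the measure density condition.
\end{abstract}

\keywords{Maximal operator, variable Lebesgue spaces, superposition, extension of exponents, Funk metric.}
\subjclass[2020]{42B25, 46E30}
\maketitle

\section{Introduction}
By an \emph{exponent} on a set $E\subset\R^n$ of positive measure we mean a measurable function $p(\cdot)$ on $E$ whose essential bounds satisfy $1<p_-\le p_+<\infty$. The norm of $L^{p(\cdot)}(E)$ is
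\[
 \norm f p=\inf\Big\{\lambda>0:\int_E|f(x)/\lambda|^{p(x)}dx\le1\Big\}.
\]
Functions in this space are extended by zero outside $E$. Cubes are open and have sides parallel to the axes, and a prime always denotes the conjugate exponent. Put $\av f_Q=|Q|^{-1}\int_Qf$ and $Mf(x)=\sup_{Q\ni x}\av{|f|}_Q$. Let $\PP$ be the set of exponents on $\R^n$ such that $M$ is bounded on $L^{p(\cdot)}(\R^n)$. The monographs \cite{CF,DHHR} explain the role of this class.

The first criterion for membership in $\PP$ is due to Diening \cite{Diening}. More recent ones use a variable $A_\infty$ condition \cite{Ainf}, a pair of $A_1$ weights \cite{GOR}, or an integral test on the exponent \cite{Test}. Much less is known about how to produce members of $\PP$, either from other members or from prescribed values. This leads to two questions.

\vskip2mm
\noindent\textbf{Question 1.} \emph{For which functions $\Psi$ does $p_1,\dots,p_m\in\PP$ imply $\Psi(p_1,\dots,p_m)\in\PP$?}

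\vskip2mm
\noindent\textbf{Question 2.} \emph{Which exponents on a given set $E$ are restrictions of exponents in $\PP$?}

\vskip2mm
Question~1 has been treated one function at a time. The maps $p\mapsto\alpha p$ with $\alpha\ge1$ and the harmonic means preserve $\PP$, by H\"older's inequality and interpolation. So does $p\mapsto p'$ \cite{Diening}. Lerner \cite{Shifts} showed that subtracting a positive constant, or multiplying by a constant less than one, may lead out of $\PP$. In \cite{Test} he proved that $p+c$ with $c>0$ and $p_1+p_2$ stay in $\PP$, which solved \cite[Problem~A.10]{CF}.

For $u,v>1$ define
\[
 \delta(u,v)=\log\max\Big\{\frac vu,\frac{v'}{u'}\Big\}.
\]
This is the Funk distance from $1/u$ to $1/v$ in the interval $(0,1)$; see \cite{PT}. It satisfies the triangle inequality but is not symmetric. It gives the full answer to Question~1.

\begin{theorem}\label{oper}
Let $I_1,\dots,I_m\subset(1,\infty)$ be intervals and let $\Psi:I_1\times\dots\times I_m\to(1,\infty)$ be any function. Then $\Psi(p_1,\dots,p_m)\in\PP$ for all $p_i\in\PP$ with values in $I_i$ if and only if
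\begin{equation}\label{funk}
 \delta(\Psi(u),\Psi(v))\le\max_{1\le i\le m}\delta(u_i,v_i)\qquad\text{for all }u,v .
\end{equation}
\end{theorem}

The positive and negative results above are special cases. It also follows that $\PP$ is closed under $\min$ and $\max$, that it is not closed under products, and that it is not convex. The power mean of order $\gamma\in\R$ preserves $\PP$ exactly when $\gamma\le-1$.

We turn to Question~2. A log-H\"older exponent extends from any set \cite[Proposition~4.1.7]{DHHR}; for extension from Jones domains see \cite[Section~8.5]{DHHR}. For weights, a theorem of Wolff says that $w$ extends from $E$ to an $A_p$ weight if and only if some power $w^{s}$, $s>1$, satisfies the $A_p$ condition with the integrals restricted to $E$; see \cite[Chapter~IV]{GR}. One might therefore expect $p(\cdot)$ to extend whenever $M$ is bounded on $L^{p(\cdot)/s}(E)$ and $L^{p'(\cdot)/s}(E)$ for some $s>1$. This is false (Section~\ref{wolff}). A thin set can determine the averages of every extension on very small cubes, and these averages constrain the extension on larger cubes. We record this effect by a mean that is iterated through all scales.

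Write $L_Q=\log(1/|Q|)$ and call $Q$ \emph{small} if $L_Q\ge1$. Let $\D(Q)$ consist of $Q$ and its dyadic subcubes. Fix $s,K>1$. For a bounded $f\ge0$ and a small cube $Q$, put
\[
 [f]_Q^{(0)}=\av f_Q,\qquad
 [f]_Q^{(k+1)}=\Big(2^{-n}\sum_{R}\big([f]_R^{(k)}\big)^{sL_Q}\Big)^{1/(sL_Q)},
\]
where $R$ runs over the $2^n$ children of $Q$. This sequence is nondecreasing and bounded, and we denote its limit by $[f]_Q$. Our first condition on an exponent $p(\cdot)$ on $E$ is
\begin{equation}\label{local}
 \frac1{[p\chi_E]_Q}+\frac1{[p'\chi_E]_Q}\ge e^{-K/L_Q}\qquad\text{for every small cube }Q,
\end{equation}
where $1/0=\infty$. It says that the intervals
\[
 I_Q=\big\{b\in[p_-,p_+]:\ [p\chi_E]_Q\le e^{K/L_Q}b,\ \ [p'\chi_E]_Q\le e^{K/L_Q}b'\big\}
\]
are nonempty. For cubes that are not small, put $I_Q=[p_-,p_+]$.

The second condition concerns infinity. On each cube $Q$ define
\[
 \lo_Q(x)=\inf_{x\in R\in\D(Q)}\max I_R,\qquad
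 \up_Q(x)=\sup_{x\in R\in\D(Q)}\min I_R .
\]
Let $\tau_Q$ be the infimum of those $t\in(0,1]$ for which some $b\in[p_-,p_+]$ satisfies
\begin{equation}\label{adm}
 \bav{t^{\lo_Q/b-1}}_Q\le K,\qquad \bav{t^{\up_Q'/b'-1}}_Q\le K .
\end{equation}
The condition is
\begin{equation}\label{global}
 \int_{\R^n}\sup_{Q\ni x}\tau_Q^{1/s}\,dx<\infty .
\end{equation}

\begin{theorem}\label{main}
Let $E\subset\R^n$ be any measurable set of positive measure. An exponent $p(\cdot)$ on $E$ has an extension in $\PP$ if and only if \eqref{local} and \eqref{global} hold for some $s,K>1$. The extension can be chosen with values in $[p_-,p_+]$. If $E$ is bounded, condition \eqref{global} can be omitted.
\end{theorem}

In applications one is usually given a bounded domain, that is, a bounded connected open set, on which $M$ is bounded. We determine when this alone guarantees an extension.

\begin{theorem}\label{domains}
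Let $\Omega$ be a bounded domain. Every exponent $p(\cdot)$ for which $M$ is bounded on $L^{p(\cdot)}(\Omega)$ has an extension in $\PP$ if and only if there is $c>0$ such that
\begin{equation}\label{density}
 |\Omega\cap Q|\ge c|Q|\qquad\text{for all cubes $Q$ centered in $\Omega$ with }|Q|\le1 .
\end{equation}
\end{theorem}

Condition \eqref{density} is the measure density condition from the theory of Sobolev extension domains \cite{HKT}. It holds for John domains and fails at outward cusps.

Section~2 recalls the test of \cite{Test}, which we use whenever we verify that an exponent belongs to $\PP$. Theorems~\ref{oper}, \ref{main} and~\ref{domains} are proved in Sections~3, 4 and~5.

\section{Preliminaries}
\subsection{Notation and standard facts}
We write $\ell_Q$ for the side length of $Q$, and $Q_\ell(x)$ for the cube of side $\ell$ centered at $x$. The constants $c,C$ may change from line to line. We use freely the variable H\"older inequality, the norm conjugate formula and the norm--modular inequalities \cite[Section~3.2]{DHHR}. If $M$ is bounded on $L^{p(\cdot)}(E)$, then $\av{|f|}_Q\chi_Q\le Mf$ gives
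\begin{equation}\label{muck}
 \norm{\chi_{E\cap Q}}p\,\norm{\chi_{E\cap Q}}{p'}\le C|Q| .
\end{equation}
If $p\in\PP$, then $p'/s\in\PP$ for some $s>1$, by \cite[Theorem~8.1]{Diening}.

\subsection{The integral test}
For $b,v>1$ and $t>0$ let $W_t(b,v)=\max\{t^{v/b-1},t^{v'/b'-1}\}$. The link with the Funk distance is the identity
\begin{equation}\label{W}
 \log W_t(b,v)=
 \begin{cases}
 (e^{\delta(b,v)}-1)\log t,&t\ge1,\\
 (1-e^{-\delta(v,b)})\log(1/t),&t\le1.
 \end{cases}
\end{equation}
In particular $W_t\ge1$, and $W_t$ does not decrease as $t$ moves away from $1$. For an exponent on $\R^n$ put
\[
 h_{p,Q}=\av{1/p}_Q^{-1},\qquad \Phi_Q(t)=\Phi_Q(t;p)=\av{W_t(h_{p,Q},p)}_Q .
\]
Note that $h_{p',Q}=(h_{p,Q})'$. Directly from the definition,
\begin{equation}\label{move}
 W_t(b_1,v)\le\exp\big(\max\{v,v'\}\,|\log t|\,|1/b_1-1/b_2|\big)\,W_t(b_2,v).
\end{equation}
Also $\log W_t(b,v)\ge|\log t|\,|1/b-1/v|$. By Jensen's inequality, $|\log t|\,|1/b-1/h_{p,Q}|\le\log\av{W_t(b,p)}_Q$. Hence, as in \cite[Section~4.1]{Test},
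\begin{equation}\label{center}
 \Phi_Q(t)\le\av{W_t(b,p)}_Q^{\,1+\max\{p_+,(p')_+\}}\qquad\text{for every }b>1 .
\end{equation}

The next statement collects Theorem~1.1, Lemmas~2.2, 2.4 and~2.5, and the packing estimate in Section~3.1 of \cite{Test}.

\begin{theorem}[Lerner]\label{lerner}
Let $p(\cdot)$ be an exponent on $\R^n$.
\begin{enumerate}
\item[(i)] $p\in\PP$ if and only if, for some $C$,
\[
 \int_{\R^n}\int_0^\infty|\{0<t<\ell^{-n}:\Phi_{Q_\ell(x)}(t)>C\}|\,\frac{d\ell}\ell\,dx<\infty .
\]
\item[(ii)] There is $\eta>0$ such that $\Phi_Q(t)\le\Phi_Q(1/|Q|)$ if $|Q|<1$ and $|Q|^\eta\le t\le1/|Q|$.
\item[(iii)] If $p\in\PP$, there are $C$ and $0<\kappa<1$ such that $\Phi_Q(1/|Q|)\le C$ for all $Q$, and for $0<t<1$ any pairwise disjoint cubes with $\Phi_Q(t)>C$ have total measure at most $2t^{-\kappa}$.
\end{enumerate}
\end{theorem}

We use it in the following form.

\begin{proposition}\label{test}
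An exponent on $\R^n$ belongs to $\PP$ if and only if there are $C$, $0<\kappa<1$ and $H:\R^n\to[0,1]$ with $H^\kappa\in L^1$ such that
\begin{enumerate}
\item[(a)] $\Phi_Q(1/|Q|)\le C$ for every small cube $Q$;
\item[(b)] $\Phi_Q(t)\le C$ whenever $\inf_QH<t\le1$.
\end{enumerate}
If the exponent is constant outside a bounded set, \textup{(a)} alone is sufficient.
\end{proposition}

The last assertion is a form of Kopaliani's theorem \cite{Kopaliani}. In (a) it is enough to consider cubes with large $L_Q$, since $\Phi_Q(1/|Q|)\le e^{CL_Q}$.

\begin{proof}
Let $p\in\PP$. By (iii) and the Vitali covering lemma, the union of all cubes with $\Phi_Q(t)>C$ has measure at most $2\cdot3^nt^{-\kappa}$ for $0<t<1$. Let $H(x)$ be the supremum of the $t<1$ for which this union contains $x$, with $\sup\emptyset=0$. The unions decrease in $t$, so $H^{\kappa_1}\in L^1$ for $\kappa<\kappa_1<1$. Both (a) and (b) hold.

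Conversely, by (a), (b) and (ii), for large $C$ the inner measure in (i) is at most
\[
 \min\{H(x),\ell^{n\eta},\ell^{-n}\}\le H(x)^\kappa\min\{\ell^{n\eta},\ell^{-n}\}^{1-\kappa}.
\]
Thus the integral in (i) converges.

Finally, suppose $p=b$ outside a bounded set $G$. By \eqref{W} there is $0<\kappa_0<1$ with $W_t(b,p)\le1+t^{-\kappa_0}\chi_G$ for $t\le1$. By \eqref{center}, (b) holds with $H=(M\chi_G)^{1/\kappa_0}$, and $H^\kappa\in L^1$ for $\kappa>\kappa_0$.
\end{proof}

\subsection{Iterated means}
The limit $[f]_Q$ is at least $\av f_Q$, and it equals the power mean of order $sL_Q$ of the numbers $[f]_R$ over the children of $Q$. The order grows as the cube shrinks. Therefore, for small $Q$ and pairwise disjoint $R_i\in\D(Q)$,
\begin{equation}\label{super}
 \sum_i|R_i|\,[f]_{R_i}^{sL_Q}\le|Q|\,[f]_Q^{sL_Q}.
\end{equation}

\begin{lemma}\label{means}
Let $p\in\PP$. For all $s>1$ close enough to $1$ there is $B$ such that
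\[
 h_{r,Q}\le\av r_Q\le[r]_Q\le e^{B/L_Q}h_{r,Q}\qquad(r=p,p';\ Q\text{ small}).
\]
\end{lemma}
\begin{proof}
Only the last inequality needs proof. Let $R\subset Q$ be any cube. Since $z\le e^{z-1}$, condition (a) gives $\av{(r/h_{r,R})^{L_R}}_R\le C$. By Jensen's inequality the same holds with $L_Q$ in place of $L_R$. As $h_{r,R}\le\exp\av{\log r}_R$, the weight $w=r^{L_Q}$ satisfies $\av w_R\le C\exp\av{\log w}_R$ for all $R\subset Q$. The reverse H\"older inequality for $A_\infty$ weights on $Q$ gives $s_0>1$ and $C_1$, independent of $Q$, such that
\begin{equation}\label{RH}
 \av{r^{s_0L_Q}}_Q^{1/(s_0L_Q)}\le e^{C_1/L_Q}h_{r,Q}.
\end{equation}

Take $1<s<s_0$ and $B=C_1/(1-s/s_0)$. We prove $[r]_Q^{(k)}\le e^{B/L_Q}h_{r,Q}$ for all small $Q$ by induction on $k$. Let $i\ge1$ be the first generation of $\D(Q)$ whose cubes $R$ satisfy $sL_R>s_0L_Q$. The means taken above this generation have order at most $s_0L_Q$. So if $k\le i$, the left side of \eqref{RH} bounds $[r]_Q^{(k)}$. If $k>i$, the induction hypothesis gives $[r]_R^{(k-i)}\le e^{Bs/(s_0L_Q)}\av r_R$ in generation $i$. Then \eqref{RH} yields
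\[
 [r]_Q^{(k)}\le e^{(Bs/s_0+C_1)/L_Q}h_{r,Q}=e^{B/L_Q}h_{r,Q}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{oper}}
\subsection{Necessity}
We test $\Psi$ on functions of $\log\log(1/|x|)$. Exponents of this kind go back to \cite{Remarks,Shifts}. What we need here is the precise speed at which they may vary. Put $\lambda(x)=\max\{1,\log|x|^{-n}\}$.

\begin{lemma}\label{radial}
Let $g$ map $\R$ into a compact subset of $(1,\infty)$. Suppose that $\delta(g(y),g(z))\le\theta(z-y)$ for all $y<z$, where $0<\theta<1$. Then $p=g(\log\lambda)$ belongs to $\PP$.
\end{lemma}
\begin{proof}
The exponent is constant outside the unit ball, so we only check (a). Let $L=L_Q$ be large, and put $\lambda_0=\inf_Q\lambda$ and $b=g(\log\lambda_0)$. By \eqref{W}, on $Q$ we have
\[
 \log W_{1/|Q|}(b,p)\le L\big((\lambda/\lambda_0)^\theta-1\big)\le\theta\,\frac L{\lambda_0}\,(\lambda-\lambda_0).
\]
Let $d=\dist(0,Q)$. If $d>\ell_Q$, then $\lambda-\lambda_0\le C\ell_Q/d$ and $L/\lambda_0\le C(1+\log(d/\ell_Q))$, so the right side is bounded. If $d\le\ell_Q$, then $\lambda_0\ge L-C$. For large $L$ this gives $W_{1/|Q|}(b,p(x))\le C(\ell_Q/|x|)^{n(1+\theta)/2}$, and this function has bounded average on $Q$. Now apply \eqref{center}.
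\end{proof}

Suppose that $\Psi$ preserves $\PP$. Fix $u,v$ and $T>\max_i\delta(u_i,v_i)$. The distance $\delta$ is additive along monotone paths. So we can choose functions $g_i$ with values between $u_i$ and $v_i$ and a common period $\Pi$, satisfying the hypothesis of Lemma~\ref{radial}, such that $g_i=u_i$ on $[-1,0]$ and $g_i=v_i$ on $[T,T+1]$. Indeed, move at constant speed on $[0,T]$, and return slowly after time $T+1$.

Let $p_i=g_i(\log\lambda)$, so that $P=\Psi(p_1,\dots,p_m)\in\PP$. For $L=e^{k\Pi}$ with $k$ a large integer, set
\[
 A=\{L-1<\lambda<L\},\qquad B=\{e^TL<\lambda<e^TL+1\}.
\]
Then $P=\Psi(u)$ on $A$ and $P=\Psi(v)$ on $B$. Both sets lie in a cube of measure comparable to $|A|$. Hence \eqref{muck} gives
\[
 |B|^{1/\Psi(v)}\le C|A|^{1/\Psi(u)},\qquad |B|^{1/\Psi(v)'}\le C|A|^{1/\Psi(u)'} .
\]
As $k\to\infty$ we have $|A|\to0$ and $\log|B|/\log|A|\to e^T$. Thus $\delta(\Psi(u),\Psi(v))\le T$, which proves \eqref{funk}.

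\subsection{Sufficiency}
Here we follow the pattern of \cite[Proposition~4.1]{Test}. Assume \eqref{funk}, let $p_i\in\PP$, and put $P=\Psi(p_1,\dots,p_m)$. By \eqref{funk}, $\Psi$ is continuous and $P,P'$ are bounded, so $P$ is an exponent. Given $Q$, let $b=\Psi(h_{p_1,Q},\dots,h_{p_m,Q})$. By \eqref{W} and \eqref{funk},
\[
 W_t(b,P)\le\max_iW_t(h_{p_i,Q},p_i)\qquad(t>0).
\]
So $\av{W_t(b,P)}_Q\le\sum_i\Phi_Q(t;p_i)$. Let $H_i$ be the function given by Proposition~\ref{test} for $p_i$. By \eqref{center}, $P$ satisfies (a) and (b) with $H=\max_iH_i$. This proves the theorem.

\subsection{Examples}
A smooth curve $g$ has speed at most one for $\delta$ exactly when $-g(g-1)\le\dot g\le g$. Hence, for a $C^1$ function $\Psi$ on $(1,\infty)^m$ that is nondecreasing in each variable, \eqref{funk} is equivalent to
\[
 \sum_iu_i\,\partial_i\Psi\le\Psi,\qquad \sum_iu_i(u_i-1)\,\partial_i\Psi\le\Psi(\Psi-1).
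\]
Both inequalities hold for $u_1+u_2$, and the first fails for $u_1u_2$. For $\alpha u+c$ with $\alpha>0$ they hold exactly when $\alpha\ge1$ and $c\ge0$. For the power mean of $u_1,u_2$ of order $\gamma$, the first is an identity and the second reads $(u_1^{\gamma+1}+u_2^{\gamma+1})/2\le\Psi^{\gamma+1}$. This holds for all $u_1,u_2$ exactly when $\gamma\le-1$. For $\min$, $\max$ and $u\mapsto u'$, condition \eqref{funk} is immediate from the definition of $\delta$.

\section{Proof of Theorem~\ref{main}}
\subsection{Necessity}
Denote the extension again by $p(\cdot)$. By Theorem~\ref{oper} we may truncate it so that it has the same essential bounds as on $E$. Take $H$ and $\kappa$ from Proposition~\ref{test}, and take $1<s\le1/\kappa$ as in Lemma~\ref{means}. By that lemma, for large $K$ each interval $I_R$ contains $\av p_R$ and $(\av{p'}_R)'$, because both numbers are within $C/L_R$ of $h_{p,R}$ when $R$ is small. This proves \eqref{local}, and it shows that
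\[
 \lo_Q(x)\ge\inf_{x\in R\in\D(Q)}\av p_R,\qquad \up_Q'(x)\ge\inf_{x\in R\in\D(Q)}\av{p'}_R .
\]
Let $b=h_{p,Q}$, $t\le1$ and $f=W_t(b,p)\chi_Q$. By Jensen's inequality both integrands in \eqref{adm} are at most $(M(f^{1/2}))^2$. Since $M$ is bounded on $L^2$, their averages are at most $C\Phi_Q(t)$. For large $K$, condition (b) now gives $\tau_Q\le\inf_QH$. This proves \eqref{global}.

\subsection{Sufficiency}
Assume \eqref{local} and \eqref{global}, and fix numbers
\[
 1<\rho<\rho_1<\sigma<s .
\]
We first construct an extension adapted to one dyadic grid, and then average over grids.

\begin{lemma}\label{dyadic}
Let $\D$ consist of the cubes of a tiling of $\R^n$ by congruent cubes, together with their dyadic subcubes. There are numbers $b_Q\in[p_-,p_+]$ and $\Lambda_Q\ge0$ for $Q\in\D$, and an exponent $P:\R^n\to[p_-,p_+]$ equal to $p$ almost everywhere on $E$, such that
\begin{enumerate}
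\item[(i)] $\Lambda_R\le\Lambda_Q$ if $R\subset Q$, and $T=\sup_Qe^{-\Lambda_Q}\chi_Q$ satisfies $\int T\le C$;
\item[(ii)] $|b_R-b_Q|\le C/\max\{1,L_Q,\Lambda_Q\}$ if $R$ is a child of $Q$;
\item[(iii)] $\av{W_t(b_Q,P)}_Q\le C$ for $e^{-\rho\Lambda_Q}\le t\le\max\{1,1/|Q|\}$.
\end{enumerate}
The constant $C$ does not depend on $\D$.
\end{lemma}

\begin{proof}
The rules for passing from a cube to its subcubes will be symmetric under conjugation. We therefore prove one of each pair of conjugate estimates. Write $\widehat R$ for the parent of $R$. Note that $\lo_Q\le\lo_R$ and $\up_Q'\le\up_R'$ on $R$ when $R\in\D(Q)$.

\emph{Step 1. The behavior at infinity.}
Let $w(x)=\max\{e^{-|x|},\sup_{Q\ni x}\tau_Q^{1/s}\}$. Then $w\le1$ and $w\in L^1$. Suppose that $\inf_Sw\le t\le1$. By the definition of $\tau_S$ and Jensen's inequality, \eqref{adm} can be satisfied on $S$ with $t^\sigma$ in place of $t$. The numbers $b$ that satisfy it form a closed interval $A(S,t)$. The first inequality in \eqref{adm} bounds $b$ from above, and the second from below.

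We select stopping cubes $S$, each with numbers $t_S\ge\inf_Sw$ and $q_S\in A(S,t_S)$. Put
\[
 \Lambda_S=\log(1/t_S),\qquad U_S=\Lambda_S/q_S,\qquad V_S=\Lambda_S/q_S' .
\]
Thus the two functions
\begin{equation}\label{two}
 e^{\sigma U_S(q_S-\lo_S)},\qquad e^{\sigma V_S(q_S'-\up_S')}
\end{equation}
have averages at most $K$ on $S$. Start from the cubes of the tiling, with $t_S=\inf_Sw$ and $q_S=\min A(S,t_S)$. Fix $D>1$ with $2^{n+1}D^{1-\sigma}\le1/2$. The stopping children of $S$ are the maximal $R\in\D(S)$ on which one of the functions \eqref{two} has average greater than $KD^\sigma$. Their total measure is at most $2D^{-\sigma}|S|$, and on each of them both averages are at most $2^nKD^\sigma$. For such a cube put
\[
 t_R=\min\big\{1,\max\{2^nDt_S,\ \textstyle\inf_Rw\}\big\},
\]
and let $q_R$ be the point of $A(R,t_R)$ nearest to $q_S$.

Clearly $\Lambda_R\le\Lambda_S$. We claim that also $U_R\le U_S$ and $V_R\le V_S$. By symmetry we only need to treat $V$ when $q_R>q_S$. In this case the second inequality defining $A(R,t_R)$ is an equality at $q_R$:
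\begin{equation}\label{tight}
 \bav{e^{\sigma V_R(q_R'-\up_R')}}_R=K .
\end{equation}
Since $K>1$, we have $t_R<1$, and so $t_R\ge2^nDt_S$. Therefore
\[
 \bav{e^{-\sigma V_R\up_R'}}_R=Kt_R^\sigma\ge2^nKD^\sigma t_S^\sigma\ge\bav{e^{-\sigma V_S\up_R'}}_R ,
\]
which gives $V_R\le V_S$.

The stopping children of $S$ fill at most half of $S$. Hence $\sum_S|S|\inf_Sw\le2\int w$. By the choice of $D$, the sum of $t_R|R|$ over these children is at most $\frac12t_S|S|+\sum_R|R|\inf_Rw$. Summing over the generations gives $\sum_St_S|S|\le4\int w$.

Give each $Q\in\D$ the values $q,\Lambda,U,V$ of the smallest stopping cube containing it. Then (i) holds, $U$ and $V$ do not increase as the cube shrinks, and
\begin{equation}\label{loose}
 \bav{e^{\sigma U_Q(q_Q-\lo_Q)}}_Q\le KD^\sigma,\qquad
 \bav{e^{\sigma V_Q(q_Q'-\up_Q')}}_Q\le KD^\sigma .
\end{equation}

\emph{Step 2. The extension.}
We have $\up_Q\ge\min I_Q$ and $\lo_Q\le\max I_Q$ on $Q$. So \eqref{loose} implies $\Lambda_Q\dist(q_Q,I_Q)\le C_0$ for a constant $C_0>0$. Thus
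\[
 J_Q=\{b\in I_Q:\Lambda_Q|b-q_Q|\le C_0\}
\]
is a nonempty closed interval. On the cubes of the tiling put $b_Q=\min J_Q$. For every other $R\in\D$ let $b_R$ be the point of $J_R$ nearest to $b_{\widehat R}$. Define $P(x)=\limsup b_R$ as $R\in\D$ shrinks to $x$. Since $b_R\in I_R$, for small $R$ we have
\[
 b_R\ge e^{-K/L_R}\av{p\chi_E}_R,\qquad b_R'\ge e^{-K/L_R}\av{p'\chi_E}_R .
\]
By the Lebesgue differentiation theorem, $P=p$ almost everywhere on $E$.

The value $b_R$ changes only when the data force it to. More precisely, we claim that
\begin{equation}\label{push}
 b_R>b_{\widehat R}\quad\Longrightarrow\quad
 \bav{e^{\sigma V(b_R'-\up_Q')}}_R\ge1\qquad(V\ge V_R,\ R\subset Q\in\D).
\end{equation}
Indeed, in this case $b_R=\min J_R$. If $b_R=\min I_R$, then $\up_Q\ge b_R$ on $R$, and the claim is clear. Otherwise $\Lambda_R>0$ and
\[
 q_R-C_0/\Lambda_R=b_R>b_{\widehat R}\ge q_{\widehat R}-C_0/\Lambda_R .
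\]
So $q_R>q_{\widehat R}$, and $R$ is a stopping cube satisfying \eqref{tight}. Now \eqref{push} follows from $b_R'\ge q_R'$, $\up_Q'\le\up_R'$ and Jensen's inequality.

\emph{Step 3. Two distribution estimates.}
Fix $Q\in\D$ and $y\ge0$. Each maximal $R\in\D(Q)$ with $b_R'<b_Q'-y$ satisfies $b_R>b_{\widehat R}$. By \eqref{push} with $V=V_Q$,
\[
 |R|\le e^{-\sigma V_Qy}\int_Re^{\sigma V_Q(b_Q'-\up_Q')} .
\]
Sum over $R$, and use \eqref{loose} together with $V_Q|b_Q'-q_Q'|\le C$. We obtain
\begin{equation}\label{tailinf}
 \Big|\bigcup\{R\in\D(Q):b_R'<b_Q'-y\}\Big|\le Ce^{-\sigma V_Qy}|Q| .
\end{equation}
Since $\rho<\sigma$ and $|\Lambda_Q/b_Q'-V_Q|\le C$, this estimate and its conjugate give (iii) for $t\le1$.

Next we show that, for small $Q$ and $y>0$,
\begin{equation}\label{tailloc}
 \Big|\bigcup\{R\in\D(Q):b_R>e^yb_Q\}\Big|\le Ce^{-\sigma L_Q(y-Cy^2)}|Q| .
\end{equation}
Put $\gamma(b)=b/(b-1)^2$, a decreasing function of $b>1$. The derivative of $z'$ with respect to $\log z$ is $-\gamma(z)$. By convexity and Taylor's formula, for $b\in[p_-,p_+]$ and $z\ge p_-$,
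\begin{equation}\label{taylor}
 \gamma(b)\big(\log(z/b)-C\log^2(z/b)\big)\le b'-z'\le\gamma(b)\log(z/b).
\end{equation}
If $V_Q\gamma(b_Q)\ge L_Q$, then \eqref{tailloc} follows from \eqref{tailinf} and the first inequality in \eqref{taylor}; it is trivial when $y\le Cy^2$.

Suppose instead that $V_Q\gamma(b_Q)<L_Q$, and let $R$ be a maximal cube in \eqref{tailloc}. Then $V=L_Q/\gamma(b_R)$ satisfies $V>V_Q\ge V_R$. By \eqref{push} and the second inequality in \eqref{taylor},
\[
 |R|\le\int_R(\up_Q/b_R)^{\sigma L_Q}\le e^{-\sigma L_Qy}\int_R(\up_Q/b_Q)^{\sigma L_Q}.
\]
For $\xi>1$, the set $\{\up_Q>\xi b_Q\}$ is covered by the cubes $S\in\D(Q)$ with $[p\chi_E]_S>\xi b_Q$. By \eqref{super} and $b_Q\in I_Q$, its measure is at most $e^{sK}\xi^{-sL_Q}|Q|$. As $\sigma<s$, it follows that $\av{(\up_Q/b_Q)^{\sigma L_Q}}_Q\le C$. Summing over $R$ proves \eqref{tailloc}.

A child $R$ of $Q$ has measure $2^{-n}|Q|$. So \eqref{tailinf} gives $\Lambda_Q(b_R-b_Q)\le C$. Taking $y=C_1/L_Q$ with a large constant $C_1$ in \eqref{tailloc} gives $L_Q(b_R-b_Q)\le C$ for large $L_Q$. The numbers $b_Q$ are bounded, so these estimates and their conjugates prove (ii).

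\emph{Step 4. Small cubes.}
It remains to prove (iii) for $t=1/|Q|$ with $L_Q$ large. Estimate \eqref{tailloc} is useful only for small $y$, so we iterate it. The iteration succeeds because each step also increases $L$.

Choose $\Gamma$ large, and then assume $L_Q$ large in terms of $\Gamma$. Starting from $Q$, let the successors of a cube $S$ be the maximal $R\in\D(S)$ with $b_R>e^{\Gamma/L_S}b_S$. By \eqref{tailloc} their total measure is at most $e^{-\rho_1\Gamma}|S|$. By (ii), every $R\in\D(S)$ not strictly contained in a successor satisfies
\[
 b_R\le e^{(\Gamma+C)/L_S}b_S\le(1+\rho\Gamma/L_S)b_S .
\]
Let $G_j$ be the union of the cubes of generation $j$, with $G_0=Q$. Then $|G_j|\le e^{-j\rho_1\Gamma}|Q|$, so each such cube $S$ has $L_S\ge L_Q+j\rho\Gamma$. On $G_j\setminus G_{j+1}$ we conclude that
\[
 \frac P{b_Q}\le\prod_{i=0}^j\Big(1+\frac{\rho\Gamma}{L_Q+i\rho\Gamma}\Big)=1+\frac{(j+1)\rho\Gamma}{L_Q}.
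\]
Consequently
\[
 \bav{e^{L_Q(P/b_Q-1)}}_Q\le\sum_{j\ge0}e^{(j+1)\rho\Gamma-j\rho_1\Gamma}\le C .
\]
Together with the conjugate estimate this completes the proof of the lemma.
\end{proof}

\emph{Averaging over grids.}
The idea of this step is due to Garnett and Jones \cite{GJ}; for weights see \cite{PWX}. Fix $m\in\mathbb N$. Choose a random integer $N\ge m$ with any finitely supported law, and then choose $\omega$ uniformly in $[0,2^N)^n$. Apply Lemma~\ref{dyadic} to the standard tiling by cubes of side $2^N$, translated by $\omega$. The construction uses only explicit measurable operations, so its output is measurable in $\omega$. Define
\[
 1/\tilde p=\E(1/P),\qquad g=\E\,T^{1/2}.
\]
Then $\tilde p=p$ almost everywhere on $E$, and $\|g\|_{L^2}\le C$. We claim that
\begin{equation}\label{claim}
 \Phi_Q(t;\tilde p)\le C
\end{equation}
in each of the following cases, provided $2^m\ge\ell_Q(1+|\log t|)$:
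\[
 \text{(A)}\quad Q\text{ is small and }t=1/|Q|;\qquad\qquad
 \text{(B)}\quad\av g_{3Q}^{1+\rho}<t<1 .
\]

Put $\mu=|\log t|$ and choose $k$ with $2^{-k}\le\ell_Q<2^{1-k}$. For $i\ge-N$ let $\beta_i=1/b_R$ on each cube $R\in\D$ of side $2^{-i}$. In case (A) call every grid good. In case (B) call a grid good if $\rho\Lambda_R\ge\mu$ for all its cubes $R$ of side $2^{-k}$ that meet $Q$. For a bad grid we have $\av{T^{1/2}}_{3Q}\ge6^{-n}t^{1/(2\rho)}$. So in case (B) a grid is bad with probability at most
\[
 6^nt^{\frac1{1+\rho}-\frac1{2\rho}}\le C/\mu .
\]
For a good grid, Lemma~\ref{dyadic} gives
\begin{equation}\label{good}
 \av{W_t(1/\beta_k,P)}_Q\le C,\qquad
 |\beta_i-\beta_{i-1}|\le C\,\frac{k-i+1}\mu\quad\text{on }Q\quad(-N<i\le k).
\end{equation}
In case (B) the second bound uses the monotonicity of $\Lambda$. In case (A) it uses $\mu\le Ck$ and $k\le\max\{1,i\}(k-i+1)$.

Two points $x,y\in Q$ lie in different cubes of side $2^{-i}$ with probability at most $n\ell_Q2^i$. Write $\beta_k$ as $\beta_{-N}$ plus its increments. For $\beta=\E\beta_k$ we get
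\begin{equation}\label{osc}
 |\beta(x)-\beta(y)|\le\frac C\mu+n\ell_Q2^{-m}+\frac C\mu\sum_{i\le k}(k-i+1)2^{i-k}\le\frac C\mu .
\end{equation}
At each point, $\tilde p/P$ is a bounded probability density on the space of grids, and
\[
 \beta\tilde p-1=\E\Big[\frac{\tilde p}P\,(\beta_kP-1)\Big].
\]
Replacing $\beta_kP-1$ by zero on the bad grids changes the right side by at most $C/\mu$. Jensen's inequality then gives
\[
 t^{\beta\tilde p-1}\le C+C\,\E\big[\chi_{\rm good}\,t^{\beta_kP-1}\big].
\]
Since $1/\tilde p'=\E(1/P')$, the conjugate inequality holds too. By \eqref{good}, $\av{W_t(1/\beta,\tilde p)}_Q\le C$. By \eqref{osc} and \eqref{move} we may replace $\beta$ by a constant, and \eqref{center} proves \eqref{claim}.

Finally we let $m\to\infty$. Let $\tilde p_N$ and $g_N$ correspond to a deterministic $N$. The pairs $(e^{-|x|}/\tilde p_N,g_N)$ are bounded in $L^2\times L^2$. By weak compactness and Mazur's lemma, a sequence of their convex combinations, the $m$th using only $N\ge m$, converges in norm. A subsequence converges almost everywhere. Each combination is an average of the kind just considered. Denote the limit by $(e^{-|x|}/\tilde p,g)$. The strict inequality in (B) is stable under this convergence, so dominated convergence gives \eqref{claim} for the limit, in both cases and for all cubes. Proposition~\ref{test} now applies with
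\[
 H=\min\{1,(Mg)^{1+\rho}\},\qquad\kappa=2/(1+\rho).
\]
Thus $\tilde p\in\PP$. It extends $p$ and takes values in $[p_-,p_+]$.

\subsection{Bounded sets and an example}\label{wolff}
Let $E$ be bounded and assume \eqref{local}. This condition survives if we decrease $s$ or increase $K$. Choose $0<\kappa_0<1$ with $1-\kappa_0\le(p_+)'/(p_-)'$, and arrange that $K\ge2$ and $s\kappa_0<1$. Outside a fixed bounded set $G$ we have $\up_Q=p_-$ for every $Q$. With $b=p_-$, the two averages in \eqref{adm} are at most $1$ and $1+t^{-\kappa_0}|G\cap Q|/|Q|$. Hence $\tau_Q\le\inf_Q(M\chi_G)^{1/\kappa_0}$, and \eqref{global} follows. This finishes the proof of Theorem~\ref{main}.

We now give the example announced in the introduction. On the line let $Q_j=(4^{-j},2\cdot4^{-j})$ for $j\ge2$. Divide its first and last quarters into dyadic intervals $R$ of length $2^{-j^3}|Q_j|$. In each $R$ keep one dyadic interval of length $2^{-j^2}|R|$. Let $E_0$ and $E_1$ be the unions of the intervals kept in the first and in the last quarters, and put $E=E_0\cup E_1$.

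The distance from $E_0\cap Q_i$ to $E_1\cap Q_j$ is at least $c4^{-\max\{i,j\}}$, and $|E\cap Q_j|\le2^{-j^2}$. So the kernel $|x-y|^{-1}$ belongs to $L^q(E_0\times E_1)$ for every $q<\infty$. It follows that $M$ is bounded on $L^{r(\cdot)}(E)$ for \emph{every} exponent $r$ that is constant on $E_0$ and on $E_1$.

Now let $p=2$ on $E_0$ and $p=3$ on $E_1$. For the intervals $R$ above, \eqref{super} gives $[\chi_E]_R\ge e^{-1/j}$. A second application of \eqref{super} gives $[p\chi_E]_{Q_j}\to3$ and $[p'\chi_E]_{Q_j}\to2$. Since $\frac13+\frac12<1$, condition \eqref{local} fails for all $s$ and $K$. Thus $p$ has no extension in $\PP$.

\section{Proof of Theorem~\ref{domains}}
In this section distances are measured in the $\ell^\infty$ norm.

\subsection{Necessity}
Suppose that \eqref{density} fails. We place bumps on cubes where $\Omega$ is thin. Their heights will be just low enough for boundedness on $\Omega$, and too high for the self-improvement that an extension would have.

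\emph{Step 1. The cubes.}
Call $|\Omega\cap Q|/|Q|$ the density of $Q$. There are points $y_m\in\Omega$ converging to some $z\in\overline\Omega$, and numbers $r_m\le1$, such that the density of $Q_{r_m}(y_m)$ tends to zero. Every neighborhood of $z$ meets $\Omega$ in positive measure, so $r_m\to0$.

Fix $0<\varepsilon<1$ and let $m$ be large. Choose a path $\Gamma$ in $\Omega$ from $y_m$, stopped when it first reaches the boundary of $Q_{4r_m}(y_m)$. The minimum over $y\in\Gamma$ of the density of $Q_\ell(y)$ is continuous in $\ell$. It equals one for small $\ell$ and is less than $\varepsilon$ at $\ell=r_m$. Take the first $\ell$ at which it equals $\varepsilon$, and a point $y$ where it is attained. Some point of $\Gamma$ lies at distance $\ell/4$ from $y$. Either that point or $y$ is at distance at least $\ell/8$ from $z$; call it $x$.

The cube $Q=Q_{\ell/8}(x)$ lies in $Q_\ell(y)$, so its density is at most $8^n\varepsilon$. Its closure misses $z$. Choose $0\le\psi\le1$ with Lipschitz constant $C/\ell_Q$, equal to one on $\frac18Q$ and to zero outside $\frac14Q$. Consider the cubes of side $\ell_Q/8$ centered at $x$ and at a point of $\Gamma$ at distance $\ell_Q/4$ from $x$. Both have density at least $\varepsilon$. Therefore
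\begin{equation}\label{masses}
 |\Omega\cap\{\psi=1\}|\ge8^{-n}\varepsilon|Q|,\qquad|\Omega\cap Q\cap\{\psi=0\}|\ge8^{-n}\varepsilon|Q| .
\end{equation}

For fixed $\varepsilon$ these cubes can be taken arbitrarily small and arbitrarily close to $z$. Let $j_0$ be large. For $j\ge j_0$ we can thus choose inductively $Q_j$ and $\psi_j$ for $\varepsilon_j=e^{-j^2}$ such that the closures of the cubes are disjoint and
\begin{equation}\label{sep}
 L_{Q_j}\ge12j^2,\qquad \frac{(|Q_i||Q_j|)^{1/3}}{\dist(Q_i,Q_j)^{n}}\le e^{-2(i+j)}\quad(i\ne j).
\end{equation}

\emph{Step 2. The exponent.}
For an exponent $r$ on $\Omega$ put
\[
 D_j(r)=|Q_j|^{-1}\norm{\chi_{\Omega\cap Q_j}}r\,\norm{\chi_\Omega M\chi_{Q_j}}{r'} .
\]
Let $1/r=1/2-\nu\psi_j/L_{Q_j}$ with $0\le\nu\le2j^2$, so that $2\le r\le3$. For $\nu=0$ we have $D_j(r)\le C\varepsilon_j^{1/2}<e^{-j}$. For $\nu=2j^2$, \eqref{masses} gives $D_j(r)\ge c\varepsilon_je^\nu>1$. By continuity there is $\nu_j\le2j^2$ for which the corresponding exponent $p_j$ has $D_j(p_j)=e^{-j}$. Define $p=p_j$ on $B_j=\Omega\cap\frac14Q_j$, and $p=2$ on $B_0=\Omega\setminus\bigcup_{j\ge j_0}B_j$. Then $p=p_j$ on $B_0\cup B_j$.

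\emph{Step 3. Boundedness on $\Omega$.}
Let $\norm f p\le1$. Call a cube $R$ regular if $\ell_R\le\ell_{Q_j}/j^2$ whenever $R$ meets $B_j$, $j\ge j_0$. If a regular cube meets $B_j$, it lies in $Q_j$. The oscillation of $p$ on $\Omega\cap R$ is then at most
\[
 \frac{Cj^2\ell_R}{\ell_{Q_j}L_{Q_j}}\le\frac C{L_R}.
\]
On the other regular cubes $p=2$. So Diening's pointwise estimate for log-H\"older exponents (see \cite[Section~4.2]{DHHR}) applies to regular cubes. Indeed, put $q=\frac12\inf_{\Omega\cap R}p\ge1$. Since $\av{|f|}_R\le1+1/|R|$, for $x\in\Omega\cap R$ we have
\[
 \av{|f|}_R^{p(x)/2}\le C\av{|f|}_R^{q}\le C\big(1+M(|f|^{p/2})(x)\big).
\]
By the $L^2$ bound for $M$, the supremum over regular cubes has bounded norm in $L^{p(\cdot)}(\Omega)$. So does $\chi_{B_0}M(f\chi_{B_0})$.

A cube $R$ that is not regular and meets $B_j$ has $\ell_R>\ell_{Q_j}/j^2$. Hence $|R|^{-1}\le k_j$ on $R$, where $k_j=Cj^{2n}|Q_j|^{-1}M\chi_{Q_j}$. The rest of $Mf$ is therefore bounded by the sum of the integral operators with kernels
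\[
 \chi_{B_j}(x)\,(k_j\chi_{B_0\cup B_j})(y),\qquad
 (k_j\chi_{B_0})(x)\,\chi_{B_j}(y),\qquad
 \frac{\chi_{B_i}(x)\chi_{B_j}(y)}{\dist(Q_i,Q_j)^{n}}\quad(i\ne j),
\]
applied to $|f|$. By H\"older's inequality and \eqref{sep}, their norms are at most
\[
 Cj^{2n}e^{-j},\qquad Cj^{2n}\varepsilon_j^{1/2},\qquad Ce^{-2(i+j)},
\]
respectively. For the second bound we used $\norm{\chi_{B_j}}{p'}\le|B_j|^{1/2}$. These numbers are summable, so $M$ is bounded on $L^{p(\cdot)}(\Omega)$.

\emph{Step 4. There is no extension.}
The exponents $p$ and $p_j$ differ only on the sets $B_i$ with $i\ne0,j$. There $M\chi_{Q_j}\le|Q_j|\dist(Q_i,Q_j)^{-n}$. By \eqref{sep},
\begin{equation}\label{lower}
 D_j(p)\ge e^{-j}-\sum_ie^{-2(i+j)}\ge\tfrac12e^{-j}.
\end{equation}
Suppose that $\tilde p\in\PP$ extends $p$, and take $s>1$ with $\tilde p'/s\in\PP$. Choose $f\ge0$ supported in $\Omega\cap Q_j$ with $\norm f{p'}\le1$ and $\int f\ge c\norm{\chi_{\Omega\cap Q_j}}p$. By H\"older's inequality,
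\[
 M(f^s)^{1/s}\ge c\av{f^s}_{Q_j}^{1/s}M\chi_{Q_j}\ge c\,\varepsilon_j^{-1/s'}\av f_{Q_j}M\chi_{Q_j}.
\]
The left side has bounded norm in $L^{\tilde p'(\cdot)}$. Hence $D_j(p)\le Ce^{-j^2/s'}$, which contradicts \eqref{lower} for large $j$.

\subsection{Sufficiency}
Assume \eqref{density}, and let $M$ be bounded on $L^{p(\cdot)}(\Omega)$. In this case the extension is given by a formula. By continuity \eqref{density} holds for centers in $\overline\Omega$, so $|\partial\Omega|=0$. Put $d(x)=\dist(x,\Omega)$. For $x\notin\overline\Omega$ define
\[
 G_x=\Omega\cap Q_{4d(x)}(x),\qquad \frac1{\tilde p(x)}=\frac1{|G_x|}\int_{G_x}\frac1p ,
\]
and let $\tilde p=p$ on $\Omega$. Then $|G_x|\ge c\min\{1,d(x)\}^n$, and $\tilde p$ is constant outside a bounded set. It remains to verify (a) in Proposition~\ref{test}.

Let $R$ be a small cube centered in $\overline\Omega$, and put $G=\Omega\cap R$. Define $b\in[p_-,p_+]$ by $\norm{\chi_G}p=|G|^{1/b}$. By \eqref{muck} and \eqref{density}, $\norm{\chi_G}{p'}\le C|G|^{1/b'}$. Passing to modulars, we see that
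\begin{equation}\label{fR}
 f_R=W_{1/|R|}(b,p)\chi_{\Omega\cap R}\qquad\text{satisfies}\qquad\int f_R\le C|R| .
\end{equation}
For $t\ge1$ the function $a\mapsto W_t(b,1/a)^{1/2}$ is convex on $(0,1)$. So whenever $G_x\subset R$,
\begin{equation}\label{jensen}
 W_{1/|R|}(b,\tilde p(x))^{1/2}\le\frac1{|G_x|}\int_{G_x}f_R^{1/2}.
\end{equation}

Let $Q$ be a cube with $L_Q$ large, and put $d=\inf_{x\in Q}d(x)$. There are three cases.

If $d\le\ell_Q$, choose $R$ of side $C\ell_Q$ containing $Q$ and all $G_x$ with $x\in Q\setminus\overline\Omega$. By \eqref{jensen}, $W_{1/|R|}(b,\tilde p)\le C(M(f_R^{1/2}))^2$ almost everywhere on $Q$. By \eqref{fR} its average on $Q$ is bounded. Since $|R|\le C|Q|$, the same holds for $W_{1/|Q|}(b,\tilde p)$.

If $\ell_Q<d\le\ell_Q^{1/2}$, choose $R$ of side $Cd$ containing all $G_x$ with $x\in Q$. Now $|G_x|\ge c|R|$, so \eqref{fR} and \eqref{jensen} give $W_{1/|R|}(b,\tilde p)\le C$ on $Q$. Since $L_Q\le CL_R$, also $W_{1/|Q|}(b,\tilde p)\le C$ on $Q$.

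If $d>\ell_Q^{1/2}$, then $|G_x\triangle G_y|\le C\ell_Q^{1/2}|G_x|$ for $x,y\in Q$. Thus the oscillation of $\tilde p$ on $Q$ is at most $C\ell_Q^{1/2}\le C/L_Q$.

In each case \eqref{center} gives $\Phi_Q(1/|Q|;\tilde p)\le C$. Therefore $\tilde p\in\PP$, and Theorem~\ref{domains} is proved.

\begin{thebibliography}{99}
\bibitem{CF} D. Cruz-Uribe and A. Fiorenza, \emph{Variable Lebesgue spaces. Foundations and harmonic analysis}, Birkh\"auser, 2013.

\bibitem{Diening} L. Diening, \emph{Maximal function on Musielak--Orlicz spaces and generalized Lebesgue spaces}, Bull. Sci. Math. \textbf{129} (2005), 657--700.

\bibitem{DHHR} L. Diening, P. Harjulehto, P. H\"ast\"o and M. R\r{u}\v{z}i\v{c}ka, \emph{Lebesgue and Sobolev spaces with variable exponents}, Lecture Notes in Math. 2017, Springer, 2011.

\bibitem{GR} J. Garc\'ia-Cuerva and J.L. Rubio de Francia, \emph{Weighted norm inequalities and related topics}, North-Holland, 1985.

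\bibitem{GJ} J.B. Garnett and P.W. Jones, \emph{BMO from dyadic BMO}, Pacific J. Math. \textbf{99} (1982), 351--371.

\bibitem{GOR} F. Gon\c{c}alves, T. Oikari and T. Roberts, \emph{An $A_1$ characterization of the boundedness of the maximal function on weighted variable Lebesgue spaces}, arXiv:2611.33058.

\bibitem{HKT} P. Haj{\l}asz, P. Koskela and H. Tuominen, \emph{Sobolev embeddings, extensions and measure density condition}, J. Funct. Anal. \textbf{254} (2008), 1217--1234.

\bibitem{Kopaliani} T.S. Kopaliani, \emph{Infimal convolution and Muckenhoupt $A_{p(\cdot)}$ condition in variable $L^p$ spaces}, Arch. Math. \textbf{89} (2007), 185--192.

\bibitem{Remarks} A.K. Lerner, \emph{Some remarks on the Hardy--Littlewood maximal function on variable $L^p$ spaces}, Math. Z. \textbf{251} (2005), 509--521.

\bibitem{Shifts} A.K. Lerner, \emph{On some questions related to the maximal operator on variable $L^p$ spaces}, Trans. Amer. Math. Soc. \textbf{362} (2010), 4229--4242.

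\bibitem{Ainf} A.K. Lerner, \emph{The maximal operator on variable Lebesgue spaces: an $\mathcal A_\infty$-characterization}, arXiv:2603.09388.

\bibitem{Test} A.K. Lerner, \emph{An integral test for the maximal operator on variable Lebesgue spaces}, arXiv:2611.39868.

\bibitem{PT} A. Papadopoulos and M. Troyanov, \emph{From Funk to Hilbert geometry}, in: Handbook of Hilbert geometry, Eur. Math. Soc., 2014, 33--67.

\bibitem{PWX} J. Pipher, L.A. Ward and X. Xiao, \emph{Geometric-arithmetic averaging of dyadic weights}, Rev. Mat. Iberoam. \textbf{27} (2011), 953--976.
\end{thebibliography}

\end{document}
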